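\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator*{\Res}{Res}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title[Inverse scattering for Hankel operators]{Inverse scattering theory for perturbations of the Carleman operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse scattering problem for Hankel operators $H=H_0+V$, where $H_0$ is the Carleman operator. Every short-range self-adjoint Hankel perturbation $V$ is determined by the reflection coefficient and by norming data at the non-zero eigenvalues of $H$. For positive operators with kernels $h(t)=t^{-1}(1+O(|\ln t|^{-\infty}))$ at zero and at infinity, we find necessary and sufficient conditions on the scattering data and recover the kernel by a formula of Marchenko type. We also show that eigenvalues in $(-\pi,0)$ correspond to total reflection. The proofs rest on an exact reduction of the nonlocal spectral problem to a second order differential equation.
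\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
A Hankel operator acts in $L^2(\R_+)$ by the formula
\[
(Hf)(t)=\int_0^\infty h(t+s)f(s)\,ds .
\]
The kernel $h_0(t)=t^{-1}$ gives the Carleman operator $H_0$. Its spectrum $[0,\pi]$ has multiplicity two, the functions $t^{-1/2\pm ik}$ corresponding to the energy $\lambda(k)=\pi/\cosh \pi k$. Following J.~S.~Howland \cite{H}, one compares $H_0$ with the free Schr\"odinger operator on the line.

D.~R.~Yafaev \cite{Y} constructed scattering theory for $H=H_0+V$, where $V$ is self-adjoint and
\begin{equation}\label{SR}
Q^\alpha VQ^\alpha\ \text{ is compact for some }\alpha>1 .
\end{equation}
Here $Q$ is multiplication by $\la\ln t\ra$, and $\la x\ra=(1+|x|^2)^{1/2}$. A Hankel operator $V$ with kernel $v$ satisfies \eqref{SR} if $\int|v(t)|^2\la\ln t\ra^{4\alpha}t\,dt<\infty$. In \cite[Subsection 1.4]{Y} he posed the problem of reconstructing the kernel from the scattering matrix. He remarked that it might be harder than the analogous problem for differential operators of higher order. We solve this problem here, in the form in which L.~D.~Faddeev \cite{F} solved it for the Schr\"odinger operator (see also \cite{DT}).

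\medskip

{\bf 1.2.}
Sections 2--4 concern all self-adjoint Hankel perturbations obeying \eqref{SR}. Their main result, Theorem~\ref{uniq}, states that $V$ is determined by the reflection coefficient $r(k)$ and by norming data at the non-zero eigenvalues. There may be infinitely many eigenvalues, of both signs. If $\lambda\ne-\pi$ is an eigenvalue and $-\lambda$ is not, the norming data at $\lambda$ consist of one positive number.

One feature has no Schr\"odinger counterpart. If $\lambda\in(0,\pi)$ is not an eigenvalue, then $-\lambda$ is an eigenvalue exactly when the transmission coefficient vanishes at the energy $\lambda$ (Theorem~\ref{eig}).

\medskip

{\bf 1.3.}
Sections 5 and 6 concern the class $\K$ of Hankel operators $H\ge0$ such that
\begin{equation}\label{class}
th(t)=1+O(|\ln t|^{-\infty})\quad\text{as }t\to0\text{ and as }t\to\infty .
\end{equation}
The symbol $O(x^{-\infty})$ means $O(x^{-N})$ for every $N$. Theorem~\ref{main} shows that the scattering map is a bijection of $\K$ onto an explicitly described set, and gives its inverse. The underlying linear equation is
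\begin{equation}\label{March}
(1+e^{-u})\phi(u)+\int_\R\Omega(2\xi-u-u')\phi(u')\,du'=\pi^{-1}e^{-u/2}.
\end{equation}
Here $\Omega$ is built from the data exactly as the classical Marchenko kernel is. The weight $1+e^{-u}$ replaces the usual restriction to a half-line.

Two questions are left open. We do not characterize the data of operators that are not positive. Also, at the eigenvalue $-\pi$ and at pairs of opposite eigenvalues our norming data are the leading asymptotics of a certain function, and we do not reduce them to finitely many numbers.

\medskip

{\bf 1.4.}
The possible spectral types of self-adjoint Hankel operators were described by Megretskii, Peller and Treil \cite{MPT}. Spectral data that determine the operator were found for compact operators by G\'erard and Grellier \cite{GG}, and for classes of operators with simple spectrum by G\'erard, Pushnitski and Treil \cite{GPT} and by Pushnitski and Treil \cite{PT}. These classes exclude $H_0$ and its perturbations. Pushnitski \cite{P} studied solutions of $Hf=\lambda f$ for $H\geq0$ and proved that at most two of them, in a natural class, are independent.

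Lemma~\ref{rank} below is a form of the rank one commutation relations that are basic in these works. We deduce from it that the Laplace transforms of solutions at the energy $\lambda$ obey a differential equation, whose coefficients come from the resolvent at the \emph{opposite} point $-\lambda$. That point lies off the continuous spectrum. This makes available the Volterra equations whose absence was stressed in \cite{Y}.

Our uniqueness argument is modelled on Bennewitz's proof \cite{B} of the Borg--Marchenko theorem. The use of a pair of dual extremal problems in Hardy spaces is inspired by Volberg and Yuditskii \cite{VY}. Related structures occur for difference operators with imaginary shifts: see \cite{R} for reflectionless examples, and \cite{KVW} for a rank one relation between two resolvents.

\section{Jost solutions}

Here we construct analogues of the Jost solutions and express the resolvent of $H$ through them.

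\medskip

{\bf 2.1.}
Put $[f,g]=\int_0^\infty fg\,dt$ and $e_\xi(t)=e^{\xi/2}\exp(-e^\xi t)$, $\xi\in\R$. Then $\|e_\xi\|^2=1/2$, and $e_\xi\to0$ weakly as $|\xi|\to\infty$. If $\xi$ runs over a dense set, the vectors $e_\xi$ are linearly independent and total. We set
\[
G_z(\xi,\eta)=[(I-zH)^{-1}e_\xi,e_\eta],\qquad F_z(\xi,\eta)=G_z(\xi,\eta)+e^{\xi-\eta}G_{-z}(\xi,\eta).
\]
Since $G_z$ is symmetric, we have $F_z(\xi,\eta)=e^{\xi-\eta}F_{-z}(\eta,\xi)$ and
\begin{equation}\label{W}
W_z(\xi,\eta):=F_z(\xi,\eta)-F_z(\eta,\xi)=2\sinh(\xi-\eta)G_{-z}(\xi,\eta).
\end{equation}

\begin{lemma}\label{rank}
For every bounded self-adjoint Hankel operator and $\Im z\ne0$, the function $F_z(\xi,\eta)$ is a product $y_1(\xi)y_2(\eta)$.
\end{lemma}

\begin{proof}
Suppose first that $h$ is a Schwartz function, and let $H'$ be the Hankel operator with kernel $h'$. For $f=(I-zH)^{-1}e_\xi$ and $g=(I+zH)^{-1}e_\eta$ we have $f'=-e^\xi e_\xi+zH'f$ and $g'=-e^\eta e_\eta-zH'g$. Hence
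\[
f(0)g(0)=-[f',g]-[f,g']=e^\eta F_z(\xi,\eta).
\]
In general, $H$ has a bounded symbol by Nehari's theorem \cite{Pe}. Approximating the symbol, we represent $H$ as a strong limit of self-adjoint Hankel operators with Schwartz kernels. The vanishing of the $2\times2$ minors of $F_z$ survives in the limit.
\end{proof}

{\bf 2.2.}
Throughout the paper the variables $z$, $\theta$, $\kappa$ are linked by
\[
\pi z=\sin\pi\theta,\qquad \kappa=1/2-\theta .
\]
The strip $\Pi=\{|\Re\theta|<1/2\}$ corresponds to the $z$-plane cut along the real half-lines $|z|\ge1/\pi$. The point $\theta=1/2-ik$, $k>0$, corresponds to $z=(\lambda(k)+i0)^{-1}$.

The Mellin transform of $e_0$ is $(2\pi)^{-1/2}\Gamma(1/2-ik)$, and $|\Gamma(1/2-ik)|^2=\lambda(k)$. So for $H=H_0$ we have
\[
G^0_{-z}(\xi,\eta)=\frac12\int_\R\frac{e^{ik(\xi-\eta)}\,dk}{\cosh\pi k+\pi z}.
\]
Evaluating this integral (cf.\ \cite[Lemma 2.2]{Y}), we get
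\[
W_z^0(\xi,\eta)=\frac{2\sinh\kappa(\xi-\eta)}{\cos\pi\theta},\qquad F_z^0(\xi,\eta)=\frac{e^{\kappa(\xi-\eta)}}{\cos\pi\theta}.
\]

From now on $V$ is a self-adjoint Hankel operator obeying \eqref{SR}. Put
\[
d=d(z)=\sup_{\lambda\in\spec H}\frac{1+|z\lambda|}{|1+z\lambda|}.
\]
This number is finite if $-1/z\notin\spec H$, and $d\le2|z|/|\Im z|$. If $H\ge0$ and $\Re z\ge0$, then $d\le\sqrt2$. Below $C$, $c$, $N$ are positive constants independent of $z$, $\xi$, $\eta$; they may change from line to line.

\begin{lemma}\label{pert}
For $\epsilon>0$ and $j,l\le2$,
\[
|\partial_\xi^j\partial_\eta^l(G_{-z}-G^0_{-z})(\xi,\eta)|\le Cd^N\la z\ra^{1+\epsilon}\la\xi\ra^{-\alpha}\la\eta\ra^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $R=(I+zH)^{-1}$, $R_0=(I+zH_0)^{-1}$ and $u_j=R_0\partial_\xi^je_\xi|_{\xi=0}$. The Mellin transform of $u_j$ is a constant times $k^j\Gamma(1/2-ik)(1+z\lambda(k))^{-1}$. Its $n$-th derivative does not exceed
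\[
Cd^{n+1}\la k\ra^{j+n}\lambda(k)^{1/2}(1+|z|\lambda(k))^{-1}\le Cd^{n+1}\la k\ra^{j+n}\lambda(k)^{\epsilon/2}\la z\ra^{(\epsilon-1)/2}
\]
(we may assume $\epsilon<1$). Hence $\|Q^\alpha u_j\|\le Cd^N\la z\ra^{(\epsilon-1)/2}$. Since $R_0$ commutes with dilations and $\la\ln t\ra^{-1}\le C\la\xi\ra^{-1}\la\ln t+\xi\ra$, we obtain
\[
\|Q^{-\alpha}R_0\partial^j_\xi e_\xi\|\le Cd^N\la z\ra^{(\epsilon-1)/2}\la\xi\ra^{-\alpha}.
\]
Now use $R-R_0=-zR_0(V-zVRV)R_0$ and $\|Q^\alpha(V-zVRV)Q^\alpha\|\le Cd\la z\ra$.
\end{proof}

{\bf 2.3.}
For $d(z)<\infty$, let $\Y_z$ be the span of the real analytic functions $W_z(\cdot,\eta)$, $\eta\in\R$. Let $w(\xi)=2G_{-z}(\xi,\xi)$ and $w_2(\xi)$ be the values of $\partial_\xi W_z$ and $\partial_\xi^2\partial_\eta W_z$ at $\eta=\xi$. Every $y\in\Y_z$ satisfies
\begin{gather}
wy''-w'y'+w_2y=0,\label{ODE}\\
w(\eta)y(\xi)=W_z(\xi,\eta)y'(\eta)-\partial_\eta W_z(\xi,\eta)y(\eta).\label{step}
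\end{gather}
For $\Im z\neq 0$ this follows by substituting $W_z=y_1(\xi)y_2(\eta)-y_2(\xi)y_1(\eta)$. For real $z$ it follows by continuity.

If $V=0$, then $w=w_0:=2\kappa/\cos\pi\theta$ and $w_2=-\kappa^2w_0$. Note that $|w_0|\ge c\la z\ra^{-1}$ and $|\kappa|\le C\ln(2+|z|)$. By Lemma~\ref{pert} there is a number $M=Cd^N\la z\ra^{2+\epsilon}\geq1$ with the following property. For $|\xi|\ge\xi_0:=M^{1/(2\alpha)}$ we have $|w|\ge|w_0|/2$, and \eqref{ODE} reads
\begin{equation}\label{ODE2}
y''-\kappa^2y=py'+qy,\qquad |p|+|q|\le M|\xi|^{-2\alpha}.
\end{equation}
Thus $\dim\Y_z=2$, and \eqref{step} extends each solution of \eqref{ODE2} from a half-line to an element of $\Y_z$. The Wronskian $\{y,\tilde y\}=y'\tilde y-y\tilde y'$ of two elements of $\Y_z$ is a constant multiple of $w$. We fix $\epsilon<1$ so that $\nu:=(2+\epsilon)/(2\alpha)<1$.

\begin{theorem}\label{jost}
For $\theta\in\ov\Pi$ with $d(z)<\infty$ there is a function $f(\theta,\xi)=e^{\kappa\xi}m(\theta,\xi)$ in $\Y_z$ with the following properties.

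$1^0$ The function $m$ is continuous in $\theta$ and analytic at interior points, $m(\bar\theta,\xi)=\ov{m(\theta,\xi)}$ and $m(0,\xi)=1$.

$2^0$ We have
\begin{gather}
\ln(|m|+|\partial_\xi m|)\le C(d^N\la z\ra^\nu+|\xi|),\label{growth}\\
|m-1|+|\partial_\xi m|\le Cd^N\la z\ra^3|\xi|^{2-2\alpha},\label{near}
\end{gather}
the latter provided that $\xi\le-1$ and its right-hand side is at most $1$.

$3^0$ For $\Im z\ne0$,
\begin{equation}\label{star}
F_z(\xi,\eta)=\frac{e^{\kappa(\xi-\eta)}}{\cos\pi\theta}\,m(\theta,\xi)\,m(-\theta,\eta).
\end{equation}
\end{theorem}

\begin{proof}
For $\xi\le-\xi_0$ we find $m$ and $n=e^{-\kappa\xi}f'$ from the Volterra system
\begin{align*}
m(\xi)&=1+\int_{-\infty}^\xi\frac{1-e^{-2\kappa(\xi-\eta)}}{2\kappa}(pn+qm)\,d\eta,\\
n(\xi)&=\kappa+\int_{-\infty}^\xi\frac{1+e^{-2\kappa(\xi-\eta)}}{2}(pn+qm)\,d\eta .
\end{align*}
Since $\Re\kappa\ge0$, iteration gives $|m-1|+|n-\kappa|\le(1+|\kappa|)(e^J-1)$, where
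\[
J=M\int_{-\infty}^\xi\big(1+\min\{|\eta|,|\kappa|^{-1}\}\big)|\eta|^{-2\alpha}d\eta\le CM|\xi|^{2-2\alpha}.
\]
This proves \eqref{near}. If $|z|\ge1$, then $|\kappa|\ge c$ and hence $J\le CM\xi_0^{1-2\alpha}=C\xi_0$. If $|z|\le1$, then $J\le Cd^N$. So \eqref{growth} holds for $\xi\le-\xi_0$. For other $\xi$ we use \eqref{step} with $\eta=-\xi_0$; by \eqref{W}, the function $W_z$ and its derivatives are bounded by $Cde^{|\xi-\eta|}$. The construction is locally uniform in $\theta$, which gives $1^0$.

Let $\Im z\ne0$, so that $\Re\kappa>0$. The factors $y_1,y_2$ of Lemma~\ref{rank} span $\Y_z$. Both $y_1$ and $y_1'$ are bounded as $\xi\to-\infty$, by the definition of $F_z$. Thus $\{f,y_1\}\to0$ while $w\to w_0\ne0$, and so $y_1$ is proportional to $f(\theta,\cdot)$. The identity $F_z(\xi,\eta)=e^{\xi-\eta}F_{-z}(\eta,\xi)$ now shows that $y_2(\eta)$ is proportional to $e^{-\kappa\eta}m(-\theta,\eta)$. The constant in \eqref{star} is found by letting $\xi=\eta\to-\infty$ and using Lemma~\ref{pert}.
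\end{proof}

Interchanging the two ends of the axis, we obtain $f_*(\theta,\xi)=e^{-\kappa\xi}m_*(\theta,\xi)\in\Y_z$ with $m_*\to1$ as $\xi\to+\infty$ and with the same estimates.

A dot will denote the derivative in $\theta$. The terms of first order at $\theta=0$ in \eqref{star} give
\begin{equation}\label{first}
\dot m(0,\xi)-\dot m(0,\eta)=-2\sinh\frac{\xi-\eta}2\,[Ve_\xi,e_\eta].
\end{equation}
So the function $\dot m(0,\cdot)$ determines $V$.

\section{Scattering data}

Here we relate $m$ to the scattering matrix and to the eigenfunctions.

\medskip

{\bf 3.1.}
We need the following facts from \cite[Theorems 5.3, 5.4 and Proposition 5.8]{Y}. The eigenvalues of $H$ can accumulate only at $0$ and $\pi$. For $\beta>1/2$, the resolvent of $H$ multiplied on both sides by $Q^{-\beta}$ is norm continuous up to the interval $(0,\pi)$, away from the eigenvalues. If $k>0$ and $\lambda=\lambda(k)$ is not an eigenvalue, the function
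\[
\psi=t^{-1/2+ik}-(H-\lambda-i0)^{-1}Vt^{-1/2+ik}
\]
satisfies $\psi=t^{-1/2+ik}-(H_0-\lambda-i0)^{-1}V\psi$. With $\gamma=(\lambda^2\sinh\pi k)^{-1}$, the numbers
\[
s_{11}(k)=1-i\gamma[V\psi,t^{-1/2-ik}],\qquad s_{12}(k)=-i\gamma[V\psi,t^{-1/2+ik}]
\]
are the transmission and reflection entries of the scattering matrix. They are continuous in $k$, and $|s_{11}|^2+|s_{12}|^2=1$. We normalize the reflection coefficient by
\[
r(k)=s_{12}(k)\frac{\Gamma(1/2-ik)}{\Gamma(1/2+ik)},\qquad r(-k)=\ov{r(k)},\quad k>0 .
\]

Next, by \cite[Theorem 2.3 and Propositions 2.5, 3.3]{Y}, the function $u=(H_0-\lambda-i0)^{-1}e_0$ is bounded by $Ct^{-1/2}$, locally uniformly in $k>0$, and
\begin{equation}\label{u}
t^{1/2\mp ik}u(t)\to i\gamma\,\Gamma(1/2\mp ik)\quad\text{as }t^{\pm1}\to0 .
\end{equation}

\begin{lemma}\label{bv}
Let $k>0$, $\theta_0=1/2-ik$, and let $\lambda(k)$ not be an eigenvalue of $H$. Then $m(-\theta,\xi)$ extends continuously to $\theta=\theta_0$, and $y(\xi)=e^{-ik\xi}m(-\theta_0,\xi)$ satisfies
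\begin{equation}\label{asy}
\begin{aligned}
y(\xi)&=e^{-ik\xi}+r(k)e^{ik\xi}+o(1),&&\xi\to-\infty,\\
y(\xi)&=s_{11}(k)e^{-ik\xi}+o(1),&&\xi\to+\infty .
\end{aligned}
\end{equation}
If $-\lambda(k)$ is not an eigenvalue either, then $y\in\Y_z$ and
\begin{equation}\label{RH}
m(-\theta,\xi)=\ov{m(\theta,\xi)}+r(k)e^{2ik\xi}m(\theta,\xi),\qquad\theta=1/2-ik .
\end{equation}
\end{lemma}

\begin{proof}
Let $u_\xi(t)=e^{\xi/2}u(e^\xi t)$. For $z=(\lambda+i0)^{-1}$ the resolvent identity gives
\[
G_z(\xi,\eta)=-\lambda[u_\xi,\,e_\eta-V(H-\lambda-i0)^{-1}e_\eta].
\]
The second function in the brackets is integrable against $t^{-1/2}$. So $G_z(\xi,\eta)$ is bounded uniformly in $\xi$ and locally uniformly in $k$. By \eqref{u} and dominated convergence,
\begin{equation}\label{lim}
\lim_{\xi\to-\infty}e^{-ik\xi}G_z(\xi,\eta)=\frac{[\psi,e_\eta]}{i\sinh\pi k\;\Gamma(1/2+ik)} .
\end{equation}

Suppose that $-\lambda(k)$ is not an eigenvalue. Choose $\xi$ with $m(\theta_0,\xi)\ne0$. Then \eqref{star} shows that $m(-\theta,\eta)$ is continuous at $\theta_0$. Letting $\xi\to-\infty$ in \eqref{star} and using \eqref{lim}, we find
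\begin{equation}\label{ypsi}
y(\eta)=[\psi,e_\eta]/\Gamma(1/2+ik).
\end{equation}

Suppose that $-\lambda(k)$ is an eigenvalue. Take a small lower half-disc centred at $z=1/\lambda(k)$. The functions $e^{-\kappa\xi}G_z(\xi,\eta)$, $\xi\le0$, are analytic in it and continuous in its closure. They are uniformly bounded on the diameter by the above, and on the arc by \eqref{star}. Hence they are uniformly bounded inside. Their limit as $\xi\to-\infty$ is $e^{-\kappa\eta}m(-\theta,\eta)/\cos\pi\theta$. So $m(-\theta,\eta)$ is bounded in the half-disc. Its boundary values are given by \eqref{ypsi} off the centre, and they extend continuously to the centre. Therefore it is continuous at $\theta_0$, and \eqref{ypsi} holds again.

Since $[\psi,e_\eta]=\Gamma(1/2+ik)e^{-ik\eta}-[V\psi,u_\eta]$, relations \eqref{asy} follow from \eqref{u}. If $-\lambda(k)$ is not an eigenvalue, then $y\in\Y_z$ by continuity. As $z$ is real, $f$ and $\bar f$ form a basis of $\Y_z$, and \eqref{asy} gives $y=\bar f+rf$. This is \eqref{RH}.
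\end{proof}

{\bf 3.2.}
We call an eigenvalue $\lambda\ne0$ \emph{ordinary} if $\lambda\ne-\pi$ and $-\lambda$ is not an eigenvalue. All non-zero eigenvalues of an operator $H\ge0$ are ordinary. Define $\theta_\lambda\in\ov\Pi$ by $\sin\pi\theta_\lambda=\pi/\lambda$, $\Im\theta_\lambda\ge0$. For a real normalized eigenfunction $\varphi_\lambda$, the \emph{norming constant} is
\[
c_\lambda=\limsup_{a\to0}\ a^{\Re\theta_\lambda}\Big|\int_0^\infty\varphi_\lambda(t)e^{-at}dt\Big| .
\]
We also put $Y(\theta,\xi)=m(-\theta,\xi)/m(\theta,\xi)$.

\begin{theorem}\label{eig}
$1^0$ A number $\lambda\in(0,\pi]$ can be an eigenvalue only if $-\lambda$ is one.

$2^0$ Let $k>0$, and let $\lambda(k)$ not be an eigenvalue. Then $-\lambda(k)$ is an eigenvalue if and only if $s_{11}(k)=0$.

$3^0$ An ordinary eigenvalue $\lambda$ is simple, and $0<c_\lambda<\infty$. For $\xi$ outside a discrete set,
\begin{equation}\label{norm}
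(1-\lambda z)Y(\theta,\xi)\to b_\lambda^2\cos(\pi\theta_\lambda)e^{(1-2\theta_\lambda)\xi}
\end{equation}
as $\theta\to\theta_\lambda$ so that $z\to1/\lambda$ along a non-real ray. Here $b_\lambda^2=c_\lambda^2$ if $|\lambda|>\pi$, and $b_\lambda^2=c_\lambda^2\,\ov{r(k)}/4$ if $\lambda=-\lambda(k)$.
\end{theorem}

\begin{proof}
Let $\lambda\ne0,-\pi$ be real, and let $-\lambda$ not be an eigenvalue. By Theorem~\ref{jost} and Lemma~\ref{bv}, $f(\theta,\xi)$ is continuous at $\theta_\lambda$ and $f(\theta_\lambda,\cdot)\not\equiv0$. Let $P$ be the orthogonal projection onto $\ker(H-\lambda)$. Multiplying \eqref{star} by $1-\lambda z$ and passing to the limit, we get
\begin{equation}\label{proj}
[Pe_\xi,e_\eta]=f(\theta_\lambda,\xi)\lim\frac{(1-\lambda z)e^{-\kappa\eta}m(-\theta,\eta)}{\cos\pi\theta}.
\end{equation}
If $\lambda\in(0,\pi]$, then $|f(\theta_\lambda,\xi)|\to1$ as $\xi\to-\infty$, while the left-hand side tends to $0$. Hence $P=0$, which proves $1^0$.

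If $P\ne0$, then \eqref{proj} shows that $P$ has rank one and $[\varphi_\lambda,e_\xi]=b_\lambda f(\theta_\lambda,\xi)$ with some $b_\lambda\ne0$. It also gives \eqref{norm}. For $|\lambda|>\pi$ the number $b_\lambda$ is real and $|b_\lambda|=c_\lambda$. For $\lambda=-\lambda(k)$ we have $f(\theta_\lambda,\xi)=e^\xi y(\xi)$, so that $b_\lambda y$ is real. By \eqref{asy} this forces $b_\lambda r(k)=\bar b_\lambda$, $c_\lambda=2|b_\lambda|$ and $s_{11}(k)=0$.

Conversely, suppose that $\pm\lambda(k)$ are not eigenvalues. Then $y$ is a non-trivial combination of $f_*$ and $\bar f_*$. It cannot tend to zero at $+\infty$, and so $s_{11}(k)\ne0$.
\end{proof}

\section{Uniqueness}

Here we show that the scattering data determine the perturbation.

\medskip

{\bf 4.1.}
Our estimates deteriorate near the real axis. This is repaired by Domar's theorem \cite{D}: subharmonic functions in a plane domain that are all majorized by $C|\Im z|^{-N}$ are uniformly bounded above on compact subsets. Applying it to the functions $R^{-\nu}U(Rz)$, $R\to\infty$, we obtain the following assertion.

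\begin{lemma}\label{domar}
Let $U$ be subharmonic for $\Re z>0$ and large $|z|$, and let $U(z)\le C|z|^\nu(|z|/|\Im z|)^N$ with some $\nu\ge0$. Then $U(z)\le C_1|z|^\nu$ for $\Re z>0$ and large $|z|$.
\end{lemma}

{\bf 4.2.}
The indices $1$ and $2$ below refer to two operators $H_j=H_0+V_j$.

\begin{theorem}\label{uniq}
Let $V_1$, $V_2$ be self-adjoint Hankel operators obeying \eqref{SR}, and let $r_1=r_2$ almost everywhere. Then $V_1=V_2$ in each of the following cases.

$1^0$ The operators $H_1$, $H_2$ have the same non-zero eigenvalues, all of them ordinary, and the same norming constants.

$2^0$ More generally, for each non-zero eigenvalue $\lambda$ of $H_1$ or $H_2$ and almost all $\xi$, the ratio $Y_1(\theta,\xi)/Y_2(\theta,\xi)$ tends to $1$ as $z\to1/\lambda$ along every non-real ray.
\end{theorem}

\begin{proof}
By \eqref{norm}, $1^0$ implies $2^0$. Fix $\xi$ for which $2^0$ holds at all eigenvalues, omit it from the notation, and consider the odd function
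\begin{equation}\label{Delta}
\Delta(z)=\frac{m_1(\theta)m_2(-\theta)-m_1(-\theta)m_2(\theta)}{\cos\pi\theta}.
\end{equation}
By \eqref{RH}, for $\theta=1/2-ik$ it equals $(m_1\bar m_2-\bar m_1m_2)/(i\sinh\pi k)$, which is real. By the reflection principle, $\Delta$ is analytic everywhere except possibly at $\pm1/\pi$ and at the points $\pm1/\lambda$, where $\lambda$ is an eigenvalue of $H_1$ or $H_2$.

We claim that $(z-z_0)\Delta(z)\to0$ along non-real rays at each exceptional point $z_0$. By \eqref{star},
\[
\Delta^2=F_{1,z}(\xi,\xi)F_{2,z}(\xi,\xi)\,(Y_1/Y_2+Y_2/Y_1-2).
\]
Since $F_{j,z}(\xi,\xi)=O(|\Im z|^{-1})$, the claim at $z_0=\pm1/\lambda$ follows from $2^0$. It remains to treat $z_0=1/\pi$ when $\pm\pi$ are not eigenvalues. Then $m_j(\theta)$ is continuous at $\theta=1/2$, and the limit in \eqref{proj} with $\lambda=\pi$ is zero. This gives the claim.

By \eqref{growth}, $\ln|\Delta|\le C|\Im z|^{-N}$ near $z_0$. Suppose that $z_0$ is an isolated singularity. Lemma~\ref{domar}, applied in the variables $\pm(z-z_0)^{-1}$, shows that it has finite order. The Phragm\'en--Lindel\"of principle in narrow angles then shows that $(z-z_0)\Delta$ is bounded. Its limit is zero, and so $z_0$ is removable. This disposes first of all $z_0\neq\pm1/\pi$, and then of $\pm1/\pi$.

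Thus $\Delta$ is entire. By \eqref{growth} and Lemma~\ref{domar}, its order is at most $\nu<1$. On the imaginary axis we have
\[
|m_j(\theta)|^2/\cos\pi\theta=F_{j,z}(\xi,\xi)=2[(I+|z|^2H_j^2)^{-1}e_\xi,e_\xi]\le1,
\]
so that $|\Delta|\le2$ there. Hence $\Delta$ is constant and, being odd, zero. Differentiating at $z=0$, we get $\dot m_1(0,\xi)=\dot m_2(0,\xi)$ for almost all $\xi$. Now \eqref{first} gives $V_1=V_2$.
\end{proof}

\begin{corollary}
Among the operators obeying \eqref{SR} that have no non-zero eigenvalues, $H$ is determined by $r$ alone. This class contains all such operators with $0\le H\le\pi$.
\end{corollary}

\section{Scattering data of positive operators}

Here we state the characterization theorem and prove that its conditions are necessary.

\medskip

{\bf 5.1.}
By \emph{data} we mean a function $r$ on $\R$, distinct numbers $\lambda_1,\dots,\lambda_n>\pi$ with $n\ge0$, and numbers $c_1,\dots,c_n>0$. Let $\theta_j=\theta_{\lambda_j}\in(0,1/2)$ and $\Pi_+=\{0<\Re\theta<1/2\}$. Our first two conditions are the following.

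\smallskip
{\bf A.} $r\in C^\infty(\R)$, $r(-k)=\ov{r(k)}$, and $|r(k)|<1$ for $k\ne0$. Either $|r(0)|<1$, or $r(0)=-1$ and $1-|r(k)|\ge ck^2$ near $0$.

{\bf B.} $\ln(1-|r(k)|)=O(e^{\epsilon|k|})$ as $|k|\to\infty$, for every $\epsilon>0$.
\smallskip

Under these conditions we define in $\Pi$ the function
\begin{equation}\label{T}
T(\theta)=\prod_{j=1}^n\frac{\sin\pi(\theta_j+\theta)}{\sin\pi(\theta_j-\theta)}\,\exp\Big(\frac{\sin2\pi\theta}4\int_\R\frac{\ln(1-|r(k)|^2)\,dk}{\cosh^2\pi k-\sin^2\pi\theta}\Big).
\end{equation}
The real part of the exponent is a Poisson integral for $\Pi_+$. Thus $|T|=1$ on $i\R$, $|T(1/2-ik)|^2=1-|r(k)|^2$ and $T(\theta)T(-\theta)=1$. Moreover, $T$ is bounded in $\Pi_+$ away from its poles, and $\ln|T|=O(e^{\epsilon|\Im\theta|})$ at infinity.

Up to the line $\Re\theta=1/2$ the function $T$ is smooth and does not vanish, except that it has a simple zero at $1/2$ if $r(0)=-1$. In that case one first divides $T$ by $\cos\pi\theta/(1+\sin\pi\theta)$, whose boundary modulus is $|\tanh(\pi k/2)|$. Consequently the function
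\[
r_*(k)=-\ov{r(k)}\,T(1/2-ik)\big/\ov{T(1/2-ik)}
\]
also satisfies A and B. The last condition is one-sided.

\smallskip
{\bf C.} As $x\to-\infty$,
\[
\int_\R\frac{r(k)e^{ikx}}{\cosh\pi k}\,dk=O(|x|^{-\infty}),\qquad\int_\R\frac{r_*(k)e^{ikx}}{\cosh\pi k}\,dk=O(|x|^{-\infty}).
\]

For example, A, B and C hold for all $\lambda_j$, $c_j$ if $r\in C_0^\infty(\R)$, $r(-k)=\ov{r(k)}$ and $|r|<1$.

Let $\mathbb H$ be the real Hilbert space of functions $\zeta$ of the Hardy class $H^2(\Pi_+)$ such that $\zeta(\bar\theta)=\ov{\zeta(\theta)}$. Its squared norm is the sum of the squared $L^2$ norms on the two boundary lines. For $\xi\in\R$ put
\[
\rho(k)=r(k)e^{2ik\xi},\qquad g_j=\lambda_j^{-1}c_j^2e^{(1-2\theta_j)\xi},
\]
and, with $\chi(\theta)=\zeta(\theta)+1/\sin\pi\theta$,
\begin{equation}\label{E}
\E_\xi(\zeta)=\|\zeta\|^2+\int_\R\rho(k)\chi(1/2-ik)^2dk+2\pi\sum_{j=1}^ng_j\chi(\theta_j)^2 .
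\end{equation}
If one writes $\chi(\theta)=\int e^{(\theta-1/2)u}\phi(u)\,du$, the Euler equation of this real quadratic functional becomes \eqref{March}, with
\[
\Omega(x)=\frac1{2\pi}\int_\R r(k)e^{ikx}dk+\sum_{j=1}^n\lambda_j^{-1}c_j^2e^{(1/2-\theta_j)x}.
\]

\begin{theorem}\label{main}
$1^0$ An operator $H\in\K$ has finitely many non-zero eigenvalues $\lambda_j$. They are simple and larger than $\pi$.

$2^0$ The map $H\mapsto(r,\{\lambda_j,c_{\lambda_j}\})$ is a bijection of $\K$ onto the set of all data satisfying {\rm A}, {\rm B} and {\rm C}. Moreover, $s_{11}(k)=T(1/2-ik)$.

$3^0$ The kernel $h(t)=t^{-1}+v(t)$ is recovered from the data by
\begin{equation}\label{rec}
\int_0^\infty(1-e^{-at})v(t)\,dt=\frac\pi2\inf_{\zeta\in\mathbb H}\E_{\ln a}(\zeta),\qquad a>0 .
\end{equation}
\end{theorem}

The map is injective by Theorem~\ref{uniq}. Surjectivity and \eqref{rec} are proved in Section 6.

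\medskip

{\bf 5.2.}
Let $H\in\K$. Then \eqref{SR} holds for all $\alpha$, and so $\nu$ can be taken arbitrarily small. For $\theta\in\ov\Pi_+$ we have $d\le\sqrt2$ and $\Re w\ge c\la z\ra^{-2}$. The coefficients in \eqref{ODE2} are analytic in $z$ and decay faster than any power of $\xi$. So the Volterra system may be differentiated in $\theta$, and $m$, $m_*$ are smooth on $\ov\Pi_+$. By Theorem~\ref{eig}, all non-zero eigenvalues are simple and larger than $\pi$.

For $\Im z\ne0$, the function $F_z(\xi,\eta)$ and its $\eta$-derivative are bounded as $\eta\to+\infty$. As in the proof of \eqref{star}, it follows that
\begin{equation}\label{TH}
m(-\theta,\xi)=T_H(\theta)m_*(\theta,\xi)
\end{equation}
for some function $T_H$. Letting $\xi=\eta\to+\infty$ in \eqref{star}, we get $T_H(\theta)T_H(-\theta)=1$. In particular $|T_H|=1$ on $i\R$, and $T_H(0)=1$. Formulas \eqref{W} and \eqref{star} give
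\[
D(\theta):=\cos\pi\theta/T_H(\theta)=\{f,f_*\}/w .
\]
Thus $D$ is analytic in $\Pi_+$ and smooth in its closure, and $\ln|D|\le C\la z\ra^\nu$. On the line $\theta=1/2-ik$, Lemma~\ref{bv} yields
\[
s_{11}=i\sinh(\pi k)/D,\qquad r=-\{\bar f,f_*\}/\{f,f_*\}.
\]
Hence $s_{11}\ne0$ for $k\neq0$, and B holds.

Since $|s_{11}|\le1$, the function $D$ has at most a simple zero at $1/2$, and no other zeros on this line. If $D(1/2)\ne0$, then $r(0)=-1$ and $|s_{11}|\ge c|k|$ near $0$. Otherwise $s_{11}(0)\ne0$, and $r$ is smooth because $r\{f,f_*\}$ is smooth and vanishes at $k=0$. This proves A. By \eqref{star} and \eqref{TH}, the zeros of $D$ in $\Pi_+$ are simple and coincide with the points $\theta_j$. They cannot accumulate at $1/2$, and so $1^0$ follows.

Let us check that $T_H=T$. The function $U=\ln|T/T_H|$ is harmonic in $\Pi_+$ and vanishes on its boundary. It is bounded above by $C\la z\ra^\nu$. By the Phragm\'en--Lindel\"of principle $U\le0$, and so $U$ is a multiple of $\Re\sin2\pi\theta$. For $\Re\theta=1/4$ and large $|z|$, the function $F_z(-L,L)$ is bounded uniformly in $L\geq0$. Take $L=C\la z\ra^\nu$, so that $m(\theta,-L)$ and $m_*(\theta,L)$ are close to $1$ by \eqref{near} with a large $\alpha$. Then \eqref{star} and \eqref{TH} give $\ln|T_H|\le C\la z\ra^\nu$ on this line. So $U\geq-C\la z\ra^\nu$ there, whence $U=0$ and $T_H=T$.

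\medskip

{\bf 5.3.}
It remains to prove C. Let $\xi=-L$ with large $L$. The function $m(\cdot,\xi)$ has no zeros in $\ov\Pi_+$. For $\theta\in[0,1/2]$ this follows from \eqref{near}. For $\theta=1/2-ik$, $k\ne0$, it follows from $\{f,\bar f\}\ne0$. For $\Im z\neq0$ it follows from \eqref{star} and the bound
\[
|F_z(\xi,\xi)|=2\big|[(I-z^2H^2)^{-1}e_\xi,e_\xi]\big|\ge c|\Im z|\la z\ra^{-3}.
\]
By \eqref{RH},
\[
Y=\bar m/m\ \text{ on }i\R,\qquad Y=\bar m/m+\rho\ \text{ on }\Re\theta=1/2 .
\]
So $|Y|\le2$ on the boundary, and $\ln^+|Y/2|$ is subharmonic in $z$ across the cut. We have $Y=T^2m_*^2/(F_z(\xi,\xi)\cos\pi\theta)$, and Lemma~\ref{domar} gives $\ln|Y|\le C|z|^\nu$ for large $|z|$. Hence $Y$ is bounded in $\Pi_+$ away from its poles $\theta_j$. Its residues there equal $-g_j$ by \eqref{norm}, and they are exponentially small in $L$.

Shifting the contour in the integral of $(Y-1)/\sin\pi\theta$, we obtain
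\[
\int\frac{\rho\,dk}{\cosh\pi k}=\int_{\theta=iy}\frac{\bar m/m-1}{i\sinh\pi y}\,dy-\int_{\theta=1/2-ik}\frac{\bar m/m-1}{\cosh\pi k}\,dk-2\pi\sum_j\frac{g_j}{\sin\pi\theta_j}.
\]
By \eqref{near}, on both lines $|\bar m/m-1|\le\min\{2,C_le^{3\pi|\Im\theta|}L^{-l}\}$ for every $l$. Near $y=0$, Cauchy's estimates give the additional factor $|y|$. So the right-hand side is $O(L^{-\infty})$, which is the first half of C.

Relations \eqref{RH} and \eqref{TH} imply that
\begin{equation}\label{RHstar}
m_*(-\theta,\xi)=\ov{m_*(\theta,\xi)}+r_*(k)e^{-2ik\xi}m_*(\theta,\xi),\qquad\theta=1/2-ik .
\end{equation}
The same argument with $\xi\to+\infty$ gives the second half of C.

\section{Reconstruction of the kernel}

Here we start from arbitrary data satisfying A, B, C and construct the operator.

\medskip

{\bf 6.1.}
Fix $\xi$. By a \emph{solution} we mean a function $m$ meromorphic in $\Pi$, with at most simple poles at the points $-\theta_j$, such that $m(\bar\theta)=\ov{m(\theta)}$, $m(0)=1$ and
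\begin{equation}\label{P}
\begin{gathered}
m(-\theta)=\ov{m(\theta)}+\rho(k)m(\theta),\qquad\theta=1/2-ik,\\
\Res_{\theta=\theta_j}m(-\theta)=-g_jm(\theta_j).
\end{gathered}
\end{equation}
We call it \emph{admissible} if it is continuous up to the boundary, $|m(iy)|^2\le C\cosh\pi y$, and $\ln|m|\le C|z|^{3/2}/|\Im z|$ for large $|z|$.

\begin{lemma}\label{two}
All admissible solutions have the same derivative $\dot m(0)$.
\end{lemma}

\begin{proof}
Form function \eqref{Delta} for two such solutions. Its residues cancel, and it is real on the cuts. At $\pm1/\pi$ it is $O(|z\mp1/\pi|^{-1/2})$. So it is entire, and by Lemma~\ref{domar} its order is at most $1/2$. It is odd and bounded on $i\R$, and hence it is zero.
\end{proof}

The functional $\E_\xi$ need not be coercive. We therefore first replace $r$ by $sr$, where $0<s<1$, and denote the new functional by $\E_{\xi,s}$. It is coercive and has a unique minimizer $\zeta_s$. With $\chi_s=\zeta_s+1/\sin\pi\theta$, the Euler equation reads
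\[
\int_{\theta=iy}\zeta\bar\zeta_s\,dy+\int_{\theta=1/2-ik}\zeta(\bar\zeta_s+s\rho\chi_s)\,dk+2\pi\sum_jg_j\chi_s(\theta_j)\zeta(\theta_j)=0
\]
for all $\zeta\in H^2(\Pi_+)$. The annihilator of $H^2(\Pi_+)$ with respect to the contour integral is $H^2(\Pi_+)$ itself. So there is a function $u$ with boundary values $\bar\zeta_s$ on $i\R$ and $-\bar\zeta_s-s\rho\chi_s$ on $\Re\theta=1/2$ such that
\[
u(\theta)-\sum_jg_j\chi_s(\theta_j)(\theta-\theta_j)^{-1}\in H^2(\Pi_+).
\]
The formula $\zeta_s(-\theta)=u(\theta)$ continues $\zeta_s$ across $i\R$. Then
\[
m_s(\theta)=1+\zeta_s(\theta)\sin\pi\theta
\]
is a solution for the coefficient $s\rho$, the boundary relation holding almost everywhere.

Take $\zeta=\zeta_s$ in the Euler equation, and then integrate $m_s/\sin^2\pi\theta$ over $\partial\Pi$. This gives
\begin{equation}\label{min}
\E_{\xi,s}(\zeta_s)=\int_{\theta=1/2-ik}\frac{s\rho\,m_s}{\cosh^2\pi k}\,dk+2\pi\sum_j\frac{g_jm_s(\theta_j)}{\sin^2\pi\theta_j}=-\frac2\pi\dot m_s(0).
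\end{equation}
We have $\E_{\xi,s}=s\E_\xi+(1-s)\E_{\xi,0}$ with $\E_{\xi,0}\ge0$. Therefore these minima tend to $\inf\E_\xi$ as $s\to1$.

\medskip

{\bf 6.2.}
We now let $\xi$ vary, and define $\tilde F_z(\xi,\eta)$ as the right-hand side of \eqref{star} with $m=m_s$. Let $\Lambda$ be the largest of the numbers $\pi,\lambda_1,\dots,\lambda_n$. Matrix functions of $\xi,\eta$ are called positive if they are positive semi-definite.

\begin{lemma}\label{rep}
There is a measure $\sigma(\cdot\,;\xi,\eta)$ on $[0,\Lambda]$, with values in positive real matrices and with total mass $[e_\xi,e_\eta]$, such that
\begin{equation}\label{sigma}
\tilde F_z(\xi,\eta)=\int\Big(\frac1{1-z\lambda}+\frac{e^{\xi-\eta}}{1+z\lambda}\Big)d\sigma(\lambda;\xi,\eta).
\end{equation}
\end{lemma}

\begin{proof}
Write $f(\xi)=e^{\kappa\xi}m_s(\theta,\xi)$. On $(0,\pi)$ define
\begin{equation}\label{dens}
d\sigma=\pi^{-1}\lambda(k)\Re\big(f(\xi)\ov{f(\eta)}+sr(k)f(\xi)f(\eta)\big)dk,\qquad\theta=1/2-ik,\ k>0 .
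\end{equation}
At $\lambda_j$ place the mass $c_j^2f(\xi)f(\eta)$ with $\theta=\theta_j$. These matrices are positive.

The function $m_s(\theta,\xi)m_s(-\theta,\eta)/\sin^2\pi\theta$ is of class $H^1$ near both ends of $\Pi$. So Cauchy's formula applies to $(\tilde F_z-\tilde F_0)/z$. The jumps and residues on the positive axis are given by \eqref{P}. Those on the negative axis follow from $\tilde F_z(\xi,\eta)=e^{\xi-\eta}\tilde F_{-z}(\eta,\xi)$. The result is
\[
\tilde F_z=(1+e^{\xi-\eta})[e_\xi,e_\eta]+\int_{(0,\Lambda]}\Big(\frac{z\lambda}{1-z\lambda}-\frac{e^{\xi-\eta}z\lambda}{1+z\lambda}\Big)d\sigma .
\]
We can write
\begin{equation}\label{phi}
\tilde F_z(\xi,\eta)=e^{(\xi-\eta)/2}\phi_z(\xi)\phi_{-z}(\eta),\qquad\phi_z(\xi)=\frac{e^{-\theta\xi}m_s(\theta,\xi)}{\sqrt{\cos\pi\theta}}.
\end{equation}
For $z=iy$ we have $\phi_{-z}=\bar\phi_z$. Taking real parts, we get
\[
[e_\xi,e_\eta]-\int_{(0,\Lambda]}\frac{y^2\lambda^2}{1+y^2\lambda^2}\,d\sigma=[e_\xi,e_\eta]\,\Re\big(\phi_z(\xi)\ov{\phi_z(\eta)}\big).
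\]
The right-hand side is positive, as an entrywise product of positive matrices. Let $y\to\infty$ and assign the limit of the left-hand side to the point $\lambda=0$.
\end{proof}

\begin{lemma}\label{limit}
Every sequence $s\to1$ has a subsequence along which $m_s$ converges in $\Pi$ to an admissible solution $m$. This solution is smooth up to the boundary, and $\dot m(0)=-\frac\pi2\inf\E_\xi$.
\end{lemma}

\begin{proof}
Lemma~\ref{rep} with $\eta=\xi$ gives $|m_s(iy)|^2\le\cosh\pi y$. By \eqref{dens} it also gives, uniformly in $s$,
\[
\int_{\theta=1/2-ik}\big((1-|r|)|m_s(\theta)|^2+|m_s(-\theta)|^2\big)\lambda(k)\,dk\le C .
\]
Here we used that $|\bar m_s+s\rho m_s|^2\le2\Re(|m_s|^2+s\rho m_s^2)$. Put $\omega(\theta)=e^{-\sin(\pi\theta/2)}\cos^{-3}(\pi\theta/2)$. By A and B, the functions
\[
(\theta-1/2)\,\omega(\theta)m_s(\theta),\qquad\omega(\theta)m_s(-\theta)\prod_j(\theta-\theta_j)
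\]
are bounded in $H^2(\Pi_+)$. Passing to weak limits, we get a solution $m$ with the required growth. The value of $\dot m(0)$ follows from \eqref{min}.

It remains to check smoothness. Near the real $k$-axis, $km(1/2-ik)$ and $m(-1/2+ik)$ are locally of class $H^2$ in the lower half-plane. The function $k\ov{m(1/2-ik)}$ is the boundary value of a locally $H^2$ function in the upper half-plane. Its wave front set therefore lies in the direction opposite to that of the first two functions. Since $\rho$ is smooth, \eqref{P} shows that it lies in their direction as well, and so it is empty.

Thus $m(1/2-ik)=ib/k+{}$(a smooth function), where $b$ is real. Then $m(-1/2+ik)=ib(r(0)-1)/k+O(1)$. This function is locally square integrable and $r(0)\ne1$, whence $b=0$.
\end{proof}

{\bf 6.3.}
The next estimate uses only the first half of condition C. The difficulty is that $|r(k)|$ may be extremely close to $1$ for large $k$.

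\begin{lemma}\label{decay}
As $\xi\to-\infty$, we have $\inf\E_\xi=O(|\xi|^{-\infty})$, and the solutions of Lemma~\ref{limit} tend to $1$ at each point of $\Pi_+$.
\end{lemma}

\begin{proof}
Let $L=-\xi$ be large. Fix $M\ge1$ and put
\[
\tau=L^{-M},\qquad\omega_\tau(\theta)=e^{-\tau\sin(\pi\theta/2)}.
\]
Define $K>0$ by $\tau\cosh(\pi K/2)=L^{1/2}$. We have $|\omega_\tau|=1$ on $i\R$, and $|\omega_\tau|^2=\exp(-\sqrt2\tau\cosh(\pi k/2))$ for $\theta=1/2-ik$. By B, $2|\omega_\tau|^2\le1-|r(k)|$ for $|k|\ge K$.

Let $\vartheta(k)$ be a smooth even cut-off, $0\le\vartheta\le1$, equal to $1$ for $|k|\le K$ and to $0$ for $|k|\ge K+1$. We take its derivatives bounded independently of $K$. Put
\[
\tilde m=\omega_\tau m_s,\qquad\tilde\zeta=\frac{\tilde m-1}{\sin\pi\theta},\qquad\tilde\chi=\frac{\tilde m}{\sin\pi\theta},\qquad\tilde\rho=s\rho\,\vartheta\,\bar\omega_\tau/\omega_\tau .
\]
Considering $|k|\le K$ and $|k|\ge K$ separately, we see that on the line $\theta=1/2-ik$
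\[
|\tilde m|^2+\Re(\tilde\rho\tilde m^2)\le|m_s|^2+\Re(s\rho m_s^2).
\]
Shifting the contour in the integral of $(m_s-1)/\sin^2\pi\theta$, we obtain
\begin{multline*}
\|\zeta_s\|^2+\int s\rho\chi_s^2\,dk=\int_{\theta=iy}\frac{|m_s|^2-1}{\sinh^2\pi y}\,dy-\frac2\pi\dot m_s(0)\\
+\int_{\theta=1/2-ik}\frac{|m_s|^2+\Re(s\rho m_s^2)-1}{\cosh^2\pi k}\,dk .
\end{multline*}
The same identity holds for $\tilde m$ and $\tilde\rho$. Since $\dot\omega_\tau(0)=-\pi\tau/2$, it follows that
\begin{equation}\label{comp}
\|\tilde\zeta\|^2+\int\tilde\rho\tilde\chi^2dk\le\E_{\xi,s}(\zeta_s)+\tau\le\E_{\xi,s}(0)+\tau\le CL^{-M}.
\end{equation}
In the last step we used C and the exponential decay of $g_j$.

We claim that
\begin{equation}\label{small}
\Big|\int\tilde\rho\tilde\chi^2dk\Big|\le CL^{-M}(1+\|\tilde\zeta\|^2).
\end{equation}
Write $\tilde\chi(1/2-ik)=\int e^{-iku}\phi(u)\,du$. Then $\int(1+e^{-u/2})|\phi|^2du\le C(1+\|\tilde\zeta\|^2)$. As $|\tilde\rho|\le1$, the part of $\phi$ supported in $u<-L/2$ makes an exponentially small contribution. The rest contributes
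\[
\iint_{u,u'\ge-L/2}\tilde\Omega(-2L-u-u')\phi(u)\phi(u')\,du\,du',\qquad\tilde\Omega(x)=\int\tilde\rho(k)e^{ik(x+2L)}dk .
\]
This is at most $\|\phi\|^2\int_{-\infty}^{-L}|\tilde\Omega|\,dx$ in modulus. Up to a constant, $\tilde\Omega$ is the convolution of the first integral in C with the Fourier transform of
\[
b(k)=s\,\vartheta(k)\cosh(\pi k)\exp\big(-i\sqrt2\,\tau\sinh(\pi k/2)\big).
\]
By the choice of $K$, we have $\|b^{(l)}\|_{L^1}\le C_lL^{2M+1+l/2}$. Hence $|\tilde\Omega(x)|\le C_lL^{2M+2+l/2}|x|^{1-l}$ for $x\le-L$ and every $l\geq2$. A large $l$ gives \eqref{small}.

By \eqref{comp} and \eqref{small}, $|\E_{\xi,s}(\zeta_s)|+\|\tilde\zeta\|^2\le CL^{-M}$ uniformly in $s$. It remains to let $s\to1$.
\end{proof}

{\bf 6.4.}
To treat the other end of the axis, let $m$ be the solution of Lemma~\ref{limit} and put $m_*(\theta)=m(-\theta)/T(\theta)$. If $r(0)=-1$, then $m(-1/2)=0$ by \eqref{P}. So in all cases $m_*$ is continuous up to the boundary. It satisfies \eqref{RHstar}, and
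\[
\Res_{\theta=\theta_j}m_*(-\theta)=-t_j^2g_j^{-1}m_*(\theta_j),\qquad t_j=\Res_{\theta=\theta_j}T(\theta)\in\R .
\]
Thus $m_*$ is an admissible solution for the data $r_*$, $\lambda_j$, $\lambda_j|t_j|/c_j$ at the point $-\xi$. We have $\dot m_*(0)=-\dot m(0)-\dot T(0)$. Apply Lemmas~\ref{two}, \ref{limit} and \ref{decay} to these data, using the second half of C. For $\beta(\xi):=-\frac\pi2\inf\E_\xi$ we obtain
\begin{equation}\label{ends}
\beta(\xi)=O(|\xi|^{-\infty}),\ \ \xi\to-\infty;\qquad\beta(\xi)+\dot T(0)=O(\xi^{-\infty}),\ \ \xi\to+\infty .
\end{equation}

\medskip

{\bf 6.5.}
We can now construct the operator. Fix a countable dense set $\Xi\subset\R$. Choose a sequence $s\to1$ along which $m_s(\cdot,\xi)$ and the measures of Lemma~\ref{rep} converge for all $\xi,\eta\in\Xi$. Then \eqref{sigma} and \eqref{phi} hold for the limits.

There is a positive operator-valued measure $E$ on $[0,\Lambda]$, of total mass $I$, such that $[E(\cdot)e_\xi,e_\eta]=\sigma(\cdot\,;\xi,\eta)$. Let $A_l=\int\lambda^ldE(\lambda)$ and $\phi_z=1+z\phi^{(1)}+z^2\phi^{(2)}+\dots$. Comparing coefficients in \eqref{sigma} and \eqref{phi}, we find
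\begin{align*}
-2\sinh\tfrac{\xi-\eta}2\,[A_1e_\xi,e_\eta]&=\phi^{(1)}(\xi)-\phi^{(1)}(\eta),\\
2\cosh\tfrac{\xi-\eta}2\,[A_2e_\xi,e_\eta]&=\phi^{(2)}(\xi)+\phi^{(2)}(\eta)-\phi^{(1)}(\xi)\phi^{(1)}(\eta).
\end{align*}

In the Laguerre basis, integral Hankel operators are the same as Hankel matrices \cite{Pe}. The vector $e_\xi$ has coordinates $x^j/(\sqrt2\cosh(\xi/2))$, where $x=\tanh(\xi/2)$. The two left-hand sides are therefore the generating functions of the matrices $A_1$, $A_2$, multiplied by $x'-x$ and $1-xx'$, where $x'=\tanh(\eta/2)$.

So the first identity says that $A_1$ is a Hankel matrix $(h_{j+l})$, and that $\phi^{(1)}=\mathrm{const}-\sum_jh_jx^{j+1}$. The second then says that $(A_2)_{j+1,l+1}=(A_2)_{j,l}-h_jh_l$. The matrix $A_1^2$ obeys the same recursion, and so $A_2-A_1^2$ has a constant diagonal. But $0\le A_2-A_1^2\le\Lambda A_1$ and $h_{2j}\to0$. Hence $A_2=A_1^2$. In Naimark's dilation of $E$ this means that $L^2(\R_+)$ is an invariant subspace. Thus $E$ is the spectral measure of the positive Hankel operator $H:=A_1$, and $F_z=\tilde F_z$ on $\Xi\times\Xi$.

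Let us show that $H\in\K$. By Widom's theorem (see \cite{W} or \cite[Proposition A.1]{PT0}), $h(t)=\int e^{-tx}d\mu(x)$, where $\mu\geq0$ and $\mu([0,x])\le Cx$. Relation \eqref{first} holds on $\Xi$ with $\beta$ in place of $\dot m(0,\cdot)$. So $\beta$ coincides on $\Xi$ with an analytic function, again denoted by $\beta$, such that
\[
-\beta'(\ln a)=a\int_0^\infty tv(t)e^{-at}dt=a\int\frac{d\mu(x)}{(x+a)^2}-1 .
\]
The last expression shows that $\beta'$ is bounded in each strip $|\Im\xi|\le\pi-\delta$. By \eqref{ends} and the two constants theorem, $\beta'(\xi)=O(|\Re\xi|^{-\infty})$ for $|\Im\xi|\le3\pi/4$. Invert the Laplace transform along the rays $\arg a=\pm3\pi/4$, $|a|\ge1/t$, joined by the arc $|a|=1/t$:
\[
tv(t)=-\frac1{2\pi i}\int e^{at}\beta'(\ln a)\,\frac{da}a=O(|\ln t|^{-\infty}).
\]
This is \eqref{class}.

Let $m_H$ be the function of Theorem~\ref{jost} for this operator. Since $F_z=\tilde F_z$, the ratio $m/m_H$ does not depend on $\xi$. By Lemma~\ref{decay} it equals $1$. Comparing \eqref{P} with \eqref{RH} and \eqref{norm} for large negative $\xi$, we conclude that $H$ has the prescribed reflection coefficient, eigenvalues and norming constants.

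Finally, \eqref{first} with $\eta\to-\infty$ gives
\[
\dot m_H(0,\ln a)=-\int_0^\infty(1-e^{-at})v(t)\,dt .
\]
So \eqref{rec} holds for $\ln a\in\Xi$. By Theorem~\ref{uniq}, $H$ does not depend on $\Xi$, and hence \eqref{rec} holds for all $a>0$. Theorem~\ref{main} is proved. \qed

\medskip

{\bf 6.6.}
We end with two consequences. Letting $a\to\infty$ in \eqref{rec} and using \eqref{ends} and \eqref{T}, we obtain for $H\in\K$ the identity
\[
\int_0^\infty v(t)\,dt=2\sum_{j=1}^n\sqrt{\lambda_j^2-\pi^2}+\frac\pi2\int_\R\frac{\ln(1-|r(k)|^2)}{\cosh^2\pi k}\,dk .
\]

If $r=0$, the minimization in \eqref{rec} reduces to a linear system of size $n$. The value of the reproducing kernel of $\mathbb H$ at $(\theta_j,\theta_l)$ is $(2\sin\pi(\theta_j+\theta_l))^{-1}$. For $n=1$ and $\varkappa=1-2\theta_1\in(0,1)$ this gives
\[
\int_0^\infty v(t)e^{-at}dt=\frac{2\pi\tan(\pi\varkappa/2)}{1+ba^\varkappa},\qquad b=\frac{\pi c_1^2}{\lambda_1\sin\pi\varkappa}.
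\]
These kernels $v$ are multiples of Mittag-Leffler densities. They describe all reflectionless operators in $\K$ with exactly one non-zero eigenvalue, which equals $\pi/\cos(\pi\varkappa/2)$.

\end{document}
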